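# Exact gaps for isometries of modified projective spaces, and the sharp threshold in the weak SOS theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebenfelt found gaps in the dimensions $m$ for which a modified Fubini–Study form $\omega_n+f^*\omega_d$ is induced by a full map into $\mathbb P^m$. We determine the set of possible $m$ exactly, for every $n$. There are on the order of $n^{5/4}$ further gaps, beginning with $m=4n-2$. For $n\ge197$ the set is unchanged when arbitrary positive real conformal factors are allowed. The latter result rests on a sharp form of Ebenfelt's weak SOS conjecture: the least rank of a Hermitian sum of squares $\|Z\|^2A$ on $\mathbb C^N$, with $A$ not a sum of squares, is $(\frac32+o(1))N^{5/3}$. The conjectured lower bound, recently proved by Wang, Yue and Zhou, is $(\sqrt2+o(1))N^{3/2}$.

## 1. Introduction

Let $\omega_n$ be the Fubini–Study form on $\mathbb P^n$, $n\geq1$, and put $N=n+1$. We consider germs of holomorphic maps $f$ and $h$ from $\mathbb P^n$ to $\mathbb P^d$ and $\mathbb P^m$ satisfying

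$$\omega_n+\lambda f^*\omega_d=\mu\,h^*\omega_m,\qquad \lambda\ge0,\ \mu>0. \tag{1}$$

Both maps are assumed *full*, that is, their images lie in no hyperplane. We allow $d=0$.

A Hermitian polynomial can be written as $\sum\pm|g_i|^2$ with linearly independent holomorphic polynomials $g_i$. The numbers of plus and minus signs form its *signature*, and the number of terms is its *rank*. It is a *sum of squares* (SOS) if there are no minus signs. Define

$$\theta_N=\min\{\operatorname{rank}(\|Z\|^2A):\ \|Z\|^2A\text{ is an SOS and }A\text{ is not}\},$$

where $A$ ranges over Hermitian polynomials on $\mathbb C^N$.

### Previous results

For $\lambda=\mu=1$ and $d\le n$, the main theorem of Ebenfelt [E1] states that

$$0\le (n+1)(d+1)-(m+1)\le\binom{d+1}2. \tag{2}$$

For $d\ge n$ it gives $m\ge\max(n(n+3)/2,d)$. The proof uses an estimate of Grundmeier and Halfpap [GH]. The values of $m$ between the intervals (2) are Ebenfelt's gaps. For general rational $\lambda,\mu$, he obtains weaker inequalities and leaves open whether gaps beyond the first exist. Huang and Yuan [HY] proved rigidity for incommensurable factors.

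Ebenfelt's SOS conjecture [E2], which extends Huang's lemma [Hu], predicts the analogous gaps for every SOS of the form $\|Z\|^2A$. After partial results, including those of Gao and Ng [GN], it was proved in September 2026 by Wang, Yue and Zhou [WYZ]. Define $\kappa$ by $\binom\kappa2<N\le\binom{\kappa+1}2$. They prove, for $N\ge3$, the *weak SOS conjecture*

$$\theta_N\ \ge\ N\kappa-\binom\kappa2-1=(\sqrt2+o(1))N^{3/2}. \tag{3}$$

Consequently, a rank below this bound lies in one of the intervals $[Np-\binom p2,\,Np]$. To my knowledge these are the best previous results.

### New results

Every integer $s\ge0$ is uniquely of the form $s=\binom a2+b$ with $0\le b<a$. For $p\ge1$ put

$$\Sigma_p=\Big\{\tbinom a2+b:\ 1\le a\le p,\quad 0\le b<a,\quad b\le\tbinom{p-a+1}2\Big\},$$

and let

$$\mathcal R_N=\{Np-s:\ p\ge1,\ \ 0\le s<N,\ \ s\in\Sigma_p\}.$$

For example, $\Sigma_4=\{0,\dots,4,6\}$, $\Sigma_5=\{0,\dots,7,10\}$ and $\Sigma_7=\{0,\dots,13,15,16,21\}$.

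**Theorem A.** *Let $n\ge1$ and $\lambda=\mu=1$.*

1. *Every solution of (1) satisfies $(n+1)(d+1)-(m+1)\in\Sigma_{d+1}$. If $d\le n$, every element of $\Sigma_{d+1}$ occurs.*
2. *A dimension $m$ occurs for some $d$ and $f$ if and only if $m+1\in\mathcal R_{n+1}$.*

Thus $m=4n-2$ never occurs for $n\ge5$, and $m=5n-5,\ 5n-4$ never occur for $n\ge9$. All three values are allowed by (2). More generally, for $s=\binom a2+b<N$ with $b\ge1$, inequality (2) allows $m+1=Np-s$ as soon as $p\ge a+1$. The true condition is $p\ge a+j$, where $j$ is least with $\binom{j+1}2\ge b$. Summing $j-1$ over $s$ shows that the number of new gaps has order $n^{5/4}$.

**Theorem B.**

1. *For all $N\ge2$ we have $\theta_N\ge N^{5/3}-N^{4/3}$. Moreover,*
$$\tfrac32N^{5/3}-O(N^{14/9})\ \le\ \theta_N\ \le\ \tfrac32N^{5/3}+O(N^{4/3}).$$
2. *For $N\ge198$, the set of ranks of nonzero sums of squares $\|Z\|^2A$, with $A$ an arbitrary Hermitian polynomial on $\mathbb C^N$, is exactly $\mathcal R_N$.*

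**Theorem C.** *Let $\lambda\ge0$ and $\mu>0$ be real.*

1. *If (1) holds and $m+1<\theta_{n+1}$, then $h^*\omega_m=\omega_n+g^*\omega_e$ for some holomorphic germ $g$ into some $\mathbb P^e$. The threshold is asymptotically sharp: this conclusion fails for a solution with $(\lambda,\mu)=(1,2)$ and $m\le\frac32n^{5/3}+O(n^{4/3})$.*
2. *If $n\ge197$, every solution of (1) has $m+1\in\mathcal R_{n+1}$.*
3. *For any $n\ge1$, equation (1) has a solution if and only if $\mu k=1+\lambda l$ for some integers $k\ge1$, $l\ge0$. If $k_0$ is the least such $k$, the least possible $m$ is $\binom{n+k_0}n-1$.*

The proofs do not use (3). For small $N$, however, (3) is better than our explicit bound and can be inserted in Theorem C(1). With Theorem A it shows, for instance, that $m=4n-2$ is impossible for all $\lambda,\mu$ once $n\ge10$.

Two questions remain open here. We do not classify the pairs $(d,m)$ with $d>n$. For $N<198$, the assertions B(2) and C(2) are left undecided for finitely many ranks, all below $2N^{3/2}$.

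### Sources of the methods

Restriction to general linear subspaces goes back to Green and is used for the SOS problem in [GN] and [WYZ]. Lemma 3.2 is in the spirit of the common factor theorems of Fløystad and Stillman [F, FS]. The top cases $a\ge p-2$ of Theorem 3.3 correspond to classification results of Atkinson [A] and de Seguins Pazzis [dSP] for spaces of matrices of bounded rank. Lemma 6.1 is a form of a known observation; see [GH] and [WYZ, §2]. The exponent $5/3$ and the constant $3/2$ come from Theorem 5.1, whose proof uses Terracini's tangent space argument, and from Example 6.2.

## 2. Reduction to homogeneous polynomials

Let $K$ be a field containing $K_0=\mathbb C(z_1,\dots,z_n)$, and let $\bar K$ be its conjugate. In $K\otimes_{\mathbb C}\bar K$ write $|g|^2=g\otimes\bar g$ and

$$Q=1+|z_1|^2+\dots+|z_n|^2.$$

Hermitian elements of $K\otimes\bar K$ have a rank and a signature as above. The rank of $\sum|g_i|^2$ is the dimension of the span of the $g_i$. If $K$ consists of meromorphic germs, then $K\otimes\bar K$ embeds in the field of meromorphic germs in $(z,\bar z)$.

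**Lemma 2.1.** *Let $A\in K\otimes\bar K$ be nonzero and Hermitian, and let $k\ge1$. There is a bihomogeneous Hermitian polynomial $\tilde A$ on $\mathbb C^N$, of positive degree, such that $\tilde A$ has the signature of $A$ and $\|Z\|^{2k}\tilde A$ has the signature of $Q^kA$.*

*Proof.* Write $A=\sum\pm|g_i|^2$ and let $Y$ be the complex span of the $z^\alpha g_i$ with $|\alpha|\le k$. After clearing denominators, we can choose a $K_0$-basis $b_1,b_2,\dots$ of $K_0Y$ in which all elements of $Y$ have polynomial coordinates, of degree less than some $c$. The $K_0$-linear map $\pi$ with $\pi(b_j)=z_1^{jc}$ sends $Y$ injectively into $\mathbb C[z]$. Hence $\pi\otimes\bar\pi$ preserves the signatures of $A$ and $Q^kA$. It also commutes with multiplication by $Q$. Now put $z_i=Z_i/Z_N$ and homogenize the $\pi(g_i)$ to a common positive degree. ∎

The lemma also applies to nonhomogeneous Hermitian polynomials on $\mathbb C^N$: take $K=\mathbb C(Z)$ and note that $\|Z\|^2=|Z_N|^2Q$. So it suffices to prove Theorem B for bihomogeneous $A$.

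**Notation.** Let $E$ be the space of linear forms on $\mathbb C^N$. Let $V$ be a space of forms of one positive degree, with $\dim V=p\ge1$. Its space of linear syzygies is

$$R=\ker(E\otimes V\to EV),\qquad s(V)=\dim R=Np-\dim EV.$$

We regard $\sigma\in R$ as a linear map $\mathbb C^N\to V$, $x\mapsto\sigma_x$, satisfying

$$\sigma_x(x)=0\quad\text{for all }x. \tag{4}$$

For a linear subspace $\Lambda\subset\mathbb C^N$, let $I_\Lambda$ be its ideal, and put

$$V_\Lambda=V\cap I_\Lambda,\qquad R_\Lambda=\{\sigma\in R:\ \sigma_x=0\text{ for all }x\in\Lambda\}.$$

"General" means belonging to a suitable nonempty Zariski open set.

## 3. The possible numbers of linear syzygies

**Lemma 3.1.** *Let $\Lambda$ be a general subspace of dimension $i\ge1$, and let $I=I_\Lambda$.*

(a) *If $g\in V\cap I^k$, $\ell\in E$ and $y\in\mathbb C^N$, then $\ell\,\partial_yg\in V+I^k$.*

(b) *If $V\cap I^2\ne0$, then $\dim (V\cap I)/(V\cap I^2)\ge i$.*

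*Proof.* Over a dense open subset of the Grassmannian, the spaces $V\cap I_\Lambda^k$ form vector bundles for all $k$. Put $\phi_t(x)=x+t\ell(x)y$, and extend $g$ to a holomorphic family $g_t\in V\cap I^k_{\phi_t\Lambda}$ for small $t$. Then $g_t\circ\phi_t\in I^k$. Differentiating at $t=0$ gives $\dot g_0+\ell\,\partial_yg\in I^k$, which proves (a).

Suppose $g\in V$ vanishes to order exactly $k\ge2$ along $\Lambda$. Some $\partial_yg$ has order exactly $k-1$, and so does $\ell\,\partial_yg$ whenever $\ell|_\Lambda\ne0$. By (a), $\dim(V\cap I^{k-1})/(V\cap I^k)\ge i$. Descending to $k=2$ proves (b). ∎

Let $v_i$ be the minimal, and hence the general, value of $\dim V_\Lambda$ for $\dim\Lambda=i$. Then $v_1=p-1$ and $v_N=0$. Also $v_i<v_{i-1}$ whenever $v_{i-1}>0$.

Take a general flag $\Lambda_i=\langle x_1,\dots,x_i\rangle$. If $\sigma\in R_{\Lambda_{i-1}}$ and $x\in\Lambda_{i-1}$, then $\sigma_{x_i}(x_i+x)=0$ by (4). So $\sigma\mapsto\sigma_{x_i}$ embeds $R_{\Lambda_{i-1}}/R_{\Lambda_i}$ in $V_{\Lambda_i}$. Therefore

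$$s(V)\le\sum_{i=1}^Nv_i\le\binom p2. \tag{5}$$

A *block* in $V$ is a subspace $uL\subset V$, where $u\ne0$ is a form and $L\subset E$ is a subspace. A block of dimension $a$ has exactly $\binom a2$ independent linear syzygies, the Koszul relations.

**Lemma 3.2.** *If $i\ge2$, $v_i\ge1$ and $v_{i-1}=v_i+1$, then $V$ contains a block of dimension $i+v_i$.*

*Proof.* Let $\Lambda$ be general of dimension $i-1$. For general $y$, the space $V_{\Lambda+\mathbb Cy}$ has dimension at least $v_i$ and lies in the hyperplane $\{g\in V_\Lambda:g(y)=0\}$. So it equals this hyperplane. Applying this to $g'(y)g-g(y)g'$ gives

$$g'(y)\,g(y+x)=g(y)\,g'(y+x)\qquad(g,g'\in V_\Lambda,\ x\in\Lambda).$$

Write $V_\Lambda=u_\Lambda L_\Lambda$, where $u_\Lambda$ is the greatest common divisor of $V_\Lambda$. Translation by $x\in\Lambda$ multiplies a basis of $L_\Lambda$ by a common rational function. This function is constant by coprimality, and equals $1$ by comparison of top degree terms.

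Thus $L_\Lambda$ consists of forms of some degree $e$ in the linear forms vanishing on $\Lambda$. We have $e\ge1$ because $\dim L_\Lambda\ge2$. By Lemma 3.1(b), some element of $V_\Lambda$ vanishes to order exactly one along $\Lambda$. Hence $e=1$ and $u_\Lambda|_\Lambda\ne0$.

Next we show that $u_\Lambda$ is independent of the general $\Lambda$, up to scalars. Suppose that $\Lambda,\Lambda'$ are as above and span an $i$-dimensional space $\Gamma$. Choose $0\ne g\in V_\Gamma$ and write $g=u_\Lambda\ell=u_{\Lambda'}\ell'$. Neither $u_\Lambda$ nor $u_{\Lambda'}$ vanishes on $\Gamma$. So $\ell$ vanishes on $\Gamma$ and cannot divide $u_{\Lambda'}$. It follows that $\ell,\ell'$ are proportional, and hence so are $u_\Lambda,u_{\Lambda'}$. A general pair $\langle x_1,\dots,x_{i-1}\rangle$, $\langle x_i,\dots,x_{2i-2}\rangle$ is joined by the chain $\langle x_j,\dots,x_{j+i-2}\rangle$, $1\le j\le i$, of such neighbours. So we may take $u_\Lambda=u$ for general $\Lambda$.

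Let $L=\{\ell\in E:u\ell\in V\}$. For general $\Lambda$,

$$\max(\dim L-i+1,\,0)=\dim(L\cap I_\Lambda)\ge\dim L_\Lambda=v_i+1.$$

Hence $\dim L\ge i+v_i$. ∎

**Theorem 3.3.** *We always have $s(V)\in\Sigma_p$. Conversely, let $s\in\Sigma_p$, and suppose that $p\le N$ or $s<N$. Then $s=s(V)$ for some $p$-dimensional space $V$ spanned by monomials.*

*Proof.* Write $s(V)=\binom a2+b$ with $0\le b<a$. By (5), $a\le p$. Since $s(V)<\binom{a+1}2$, there is no block of dimension $a+1$. With $x_+=\max(x,0)$, we claim that

$$v_i\le(a-i)_++(p-a+1-i)_+ .$$

Equality holds for $i=1$. The right side drops by at most $2$ at each step, so the inductive step is clear if $v_i=0$ or $v_i\le v_{i-1}-2$. In the remaining case Lemma 3.2 gives $v_i\le a-i$. This proves the claim. By (5), $s(V)\le\binom a2+\binom{p-a+1}2$, so $s(V)\in\Sigma_p$.

Conversely, let $s=\binom a2+b\in\Sigma_p$. If $b=0$, put $j=0$. Otherwise write $b=\binom j2+c$ with $1\le c\le j$. In both cases $j\le b<a$ and $j\le p-a$. Since $a\le\binom a2+1$, we get

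$$a+j\le\min(p,s+1)\le N.$$

Put $L_1=\langle Z_1,\dots,Z_a\rangle$. If $b=0$, take $V_0=L_1$. Otherwise take

$$V_0=Z_1L_1\oplus Z_{a+1}L_2,\qquad L_2=\langle Z_{a-c+1},\dots,Z_{a-c+j}\rangle.$$

We have $Z_{a+1}\notin L_1$ and $Z_1\notin L_2$. So $EZ_1L_1\cap EZ_{a+1}L_2$ is spanned by the $c$ monomials $Z_1Z_{a+1}Z_k$ with $Z_k\in L_1\cap L_2$. Hence $s(V_0)=\binom a2+\binom j2+c$. In both cases $s(V_0)=s$ and $\dim V_0=a+j$.

Finally, if $V_0$ has degree $\delta$, then $Z_1^2V_0\oplus\mathbb CZ_2^{\delta+2}$ has one more dimension and the same number of linear syzygies. Repeat this step until the dimension is $p$. ∎

**Lemma 3.4.** *If $0\le2s<\binom{p+1}2$, then $s\in\Sigma_p$. In particular, $\mathcal R_N$ contains every integer $r\ge2N^{3/2}$.*

*Proof.* Write $s=\binom a2+b$ with $0\le b<a$. Then $j=p-a\ge0$. If $s\notin\Sigma_p$, then $a-1\ge b\ge\binom{j+1}2+1\ge2j$. So $t=a-j\ge j+1$, and

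$$4s-p(p+1)\ \ge\ t^2-3t-2j+4\ \ge\ (t-2)(t-3)\ \ge\ 0.$$

This contradicts the hypothesis.

If a positive integer $r=Np-s$, with $0\le s<N$, is not in $\mathcal R_N$, it follows that $p^2<4s<4N$. So $r<2N^{3/2}$. ∎

**Corollary 3.5.** *As $V$ ranges over all nonzero spaces of forms of one positive degree, the set of values of $\dim EV$ is $\mathcal R_N$.*

*Proof.* Every element of $\mathcal R_N$ occurs, by Theorem 3.3. Conversely, write $\dim EV=Nq-s$ with $0\le s<N$. Then $\dim V\ge q$. If equality holds, $s\in\Sigma_q$ by Theorem 3.3. Otherwise (5), applied to a subspace of dimension $q+1$, gives $Nq-s\ge N(q+1)-\binom{q+1}2$. Then $2s<s+N\le\binom{q+1}2$, and Lemma 3.4 applies. ∎

**Proof of Theorem A.** After applying isometries, we may use affine coordinates in which the base point is $0$, $f(0)=0$ and $h(0)=0$. Put $F=1+\|f\|^2$ and $H=1+\|h\|^2$. These have ranks $d+1$ and $m+1$. Equation (1) is equivalent to

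$$\log Q+\lambda\log F=\mu\log H, \tag{6}$$

because a pluriharmonic germ with no pure terms in its Taylor series is zero.

For $\lambda=\mu=1$ this says $H=QF$. Lemma 2.1 gives a space of forms $V$ with $\dim V=d+1$ and $\dim EV=m+1$.

Conversely, let $f_0,\dots,f_d$ be a basis of such a space $V$. Then $\|Z\|^2\sum|f_i|^2=\sum_{j=0}^m|h_j|^2$ with linearly independent $h_j$. Near a general point, $f=[f_0:\dots:f_d]$ and $h=[h_0:\dots:h_m]$ solve (1). Now apply Theorem 3.3 and Corollary 3.5. ∎

## 4. A lower bound for the rank of a product

No positivity is needed in this section.

**Proposition 4.1.** *If $A$ is a bihomogeneous Hermitian polynomial of positive degree and $1\le k\le\operatorname{rank}A$, then*

$$\operatorname{rank}(\|Z\|^2A)\ge k(N+1-k).$$

*Proof.* Replace $\bar Z$ by an independent variable $w$, and put $\ell_w=\sum w_jZ_j$. Let $V$ be the span of the forms $A(\cdot,w)$, and $W$ the span of the forms $\ell_wA(\cdot,w)$. Their dimensions are the ranks of $A$ and $\|Z\|^2A$.

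Choose $\mathbb C^N=\Lambda_N\supset\dots\supset\Lambda_0=0$ successively, each a general hyperplane in the preceding space. Evaluation at general points shows that $\dim V|_{\Lambda_i}\ge\min(i,k)$. Put $W_i=W|_{\Lambda_i}$. For $0\ne\ell\in\Lambda_i^*$ define spaces of forms on $\Lambda_i$ by

$$C_i(\ell)=\{g:\ell g\in W_i\},\qquad C_i=\bigcap_{\ell\neq0}C_i(\ell).$$

Let $m_i=\dim C_i(\ell)$ for general $\ell$. Then $m_i=\dim W_i-\dim W_{i-1}$, so $\dim W=\sum_{i=1}^N m_i$.

First we show that

$$m_i\ge\min(\dim C_i+1,\ i,\ k). \tag{7}$$

Clearly $m_i\ge\dim C_i$. If equality holds, then $C_i(\ell)=C_i$ for general $\ell$. Hence $A(\cdot,w)|_{\Lambda_i}\in C_i$ for general $w$. These forms span $V|_{\Lambda_i}$, so $m_i\ge\min(i,k)$. This proves (7).

Next, for $1\le i<N$, we show that

$$\dim C_i\ge\min(m_{i+1},\ i). \tag{8}$$

Let $\ell$ define $\Lambda_i$ in $\Lambda_{i+1}$, and choose $y\in\Lambda_{i+1}$ with $\ell(y)=1$. For $g\in C_{i+1}(\ell)$, Lemma 3.1(a) applied to $\ell g\in W_{i+1}$ shows that $g|_{\Lambda_i}\in C_i$. If no nonzero element of $W_{i+1}$ is divisible by $\ell^2$, these restrictions form a space of dimension $m_{i+1}$. Otherwise they form a space of dimension at least $i$, by Lemma 3.1(b). This proves (8).

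By (7), (8) and descending induction, $m_i\ge\min(i,k,N+1-i)$. Therefore

$$\dim W\ge\sum_{l=1}^k(N+2-2l)_+\ge k(N+1-k).\qquad∎$$

## 5. The rank of a row of the syzygy matrix

For $\xi\in V^*$ define $M_\xi:R\to E$ by $M_\xi(\sigma)(y)=\xi(\sigma_y)$. This map depends linearly on $\xi$. Put

$$\gamma=\gamma(V)=\max_\xi\operatorname{rank}M_\xi.$$

By (5), $\gamma\le\binom p2$. The largest possible value is in fact much smaller.

**Theorem 5.1.** *We have $\gamma\le p^{3/2}$ and $\gamma\le(2p/3)^{3/2}+3p^{4/3}$.*

For a space $U$ of forms, let $J(U)=\max_x\dim\{dg(x):g\in U\}$ be its Jacobian rank. Starting from $V^{(0)}=V$, put $e_{t+1}=J(V^{(t)})$, choose a point $x_{t+1}$ where this maximum is attained, and set

$$V^{(t+1)}=\{g\in V^{(t)}:dg(x_{t+1})=0\}.$$

Then $\dim V^{(t)}-\dim V^{(t+1)}=e_{t+1}$, which is positive unless $V^{(t)}=0$. Hence

$$e_1\ge e_2\ge\cdots,\qquad\sum_t e_t=p,\qquad e_t\le p/t. \tag{9}$$

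Let $\mathrm{ev}_x\in V^*$ be evaluation at $x$. The span of the $\mathrm{ev}_x$ with $x\in\Lambda$ is $V_\Lambda^\perp=(V|_\Lambda)^*$.

**Lemma 5.2.** *For each $t\ge0$ there is a subspace $\Lambda$ of dimension $e_{t+1}$ such that the functionals*

$$\mathrm{ev}_{y_1}+\dots+\mathrm{ev}_{y_t}+\zeta\qquad(y_j\in\mathbb C^N,\ \zeta\in V_\Lambda^\perp)$$

*are Zariski dense in $V^*$.*

*Proof.* Let $U=V^{(t)}$. We first find $\Lambda$ of dimension $e_{t+1}$ with $U\cap V_\Lambda=0$. If $U=0$, take $\Lambda=0$.

Otherwise, the closure $Y$ of the image of the evaluation map $\mathbb C^N\to U^*$ is irreducible of dimension $e_{t+1}$. By Euler's identity, the differential of this map at a general point $x$ does not kill $x$. Choose $\Lambda\ni x$ complementary to the kernel of the differential. The image of $\Lambda$ is then dense in $Y$, so $U\cap V_\Lambda=0$.

Now consider the polynomial map $(y_1,\dots,y_t,\zeta)\mapsto\sum\mathrm{ev}_{y_j}+\zeta$. At $(x_1,\dots,x_t,0)$, the annihilator of the image of its differential is $U\cap V_\Lambda=0$. So the map is dominant. ∎

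**Proof of Theorem 5.1.** Differentiating (4) in a direction $y$ gives $\sigma_y(x)+(\partial_y\sigma_x)(x)=0$, where $\sigma_x$ is differentiated as a fixed form. That is,

$$M_{\mathrm{ev}_x}(\sigma)=-(d\sigma_x)(x). \tag{10}$$

This has two consequences:

$$\operatorname{rank}M_{\mathrm{ev}_x}\le e_1,\qquad\operatorname{rank}M_\zeta\le p\dim\Lambda\quad(\zeta\in V_\Lambda^\perp). \tag{11}$$

The second holds because $M_\zeta$ kills $R_\Lambda$, whose codimension in $R$ is at most $p\dim\Lambda$. An upper bound on rank is a Zariski closed condition. So Lemma 5.2 gives

$$\gamma\le te_1+pe_{t+1}\qquad(t\ge0).$$

*The first bound.* Sum these inequalities over $t\ge1$. The trapezoid rule for the convex function $t\mapsto(\gamma-te_1)_+$ gives

$$p(p-e_1)\ge\sum_{t\ge1}(\gamma-te_1)_+\ge\frac{\gamma^2}{2e_1}-\frac\gamma2 .$$

Thus $\gamma(\gamma-p)\le\gamma(\gamma-e_1)\le2pe_1(p-e_1)\le p^3/2$. For $p\ge4$ this forces $\gamma\le p^{3/2}$. For $p\le3$ use $\gamma\le\binom p2$.

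*The second bound.* Put

$$t_0=\lfloor p^{1/3}\rfloor,\qquad U=V^{(t_0)},\qquad q=p-\dim U.$$

Then $q\ge e_1$, and $J(U)=e_{t_0+1}\le p^{2/3}$. Choose $t\ge0$ minimizing $t+e_{t+1}$, and call the minimum $\tau$. Let $\Lambda$ be given by Lemma 5.2 for this $t$. We claim that

$$\operatorname{rank}M_\zeta\le qe_{t+1}+2p^{4/3}\qquad(\zeta\in V_\Lambda^\perp). \tag{12}$$

We may assume $V|_\Lambda\ne0$. Apply Lemma 5.2 and (9) to the space $V|_\Lambda$ of forms on $\Lambda$, with $t'=\lfloor p^{2/3}\rfloor$ points. This gives $\Lambda'\subset\Lambda$ with $\dim\Lambda'\le p/(t'+1)\le p^{1/3}$, and it suffices to prove (12) for

$$\zeta=\mathrm{ev}_{y_1}+\dots+\mathrm{ev}_{y_{t'}}+\zeta',\qquad y_j\in\Lambda,\quad\zeta'\in V_{\Lambda'}^\perp .$$

By (11), $\operatorname{rank}M_{\zeta'}\le p^{4/3}$. The subspace

$$R'=\{\sigma\in R:\ \sigma_x\in U\text{ for all }x\in\Lambda\}$$

has codimension at most $qe_{t+1}$ in $R$. By (10), each $M_{\mathrm{ev}_{y_j}}$ has rank at most $J(U)\le p^{2/3}$ on $R'$. So their sum has rank at most $qe_{t+1}+p^{4/3}$ on $R$. This proves (12).

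Lemma 5.2, (11) and (12) now give

$$\gamma\le te_1+qe_{t+1}+2p^{4/3}\le\tau q+2p^{4/3}.$$

By the choice of $\tau$ we have $e_{j+1}\ge\tau-j$ for all $j\geq0$. Hence

$$p-q=\sum_{j\ge t_0}e_{j+1}\ge\tfrac12(\tau-t_0)_+^2 .$$

So $\tau\le p^{1/3}+\sqrt{2(p-q)}$, and $\gamma\le q\sqrt{2(p-q)}+3p^{4/3}$. Finally, $q\cdot q\cdot2(p-q)\le(2p/3)^3$ by the inequality of arithmetic and geometric means. ∎

## 6. Proof of Theorem B

**Lemma 6.1.** *Let $A=\sum_{i=1}^p\epsilon_i|g_i|^2$, where $g_1,\dots,g_p$ is a basis of $V$, $\epsilon_i=\pm1$ and $\epsilon_1=-1$. If $\|Z\|^2A$ is an SOS, then $\gamma(V)=N$.*

*Proof.* Let $\xi\in V^*$ be the coefficient of $g_1$. Suppose $M_\xi$ is not onto $E$. Then there is $y\ne0$ with $\xi(\sigma_y)=0$ for all $\sigma\in R$. So $\psi(\ell g)=\ell(y)\xi(g)$ defines a linear functional on $EV$, which we extend to all polynomials. Apply $\psi\otimes\bar\psi$ to the identity

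$$\sum_j|h_j|^2=\sum_{i,k}\epsilon_i|Z_kg_i|^2.$$

We obtain $\sum|\psi(h_j)|^2=-\|y\|^2<0$, a contradiction. ∎

**The lower bounds in B(1).** Suppose $\|Z\|^2A$ is an SOS and $A$ is not. By Lemma 2.1 we may assume that $A$ is bihomogeneous of positive degree. Let $p$ be its rank. Lemma 6.1 and Theorem 5.1 give

$$N\le p^{3/2},\qquad N\le(2p/3)^{3/2}+3p^{4/3}.$$

The first inequality allows $k=\lceil N^{2/3}\rceil$ in Proposition 4.1. This gives $\theta_N\ge N^{5/3}-N^{4/3}$.

By the second inequality, either $p>2N^{2/3}$ or $(2p/3)^{3/2}\ge N-O(N^{8/9})$. In both cases

$$k=\min(p,\lfloor2N^{2/3}\rfloor)\ge\tfrac32N^{2/3}-O(N^{5/9}).$$

Proposition 4.1 with this $k$ gives $\theta_N\ge\frac32N^{5/3}-O(N^{14/9})$.

**Example 6.2 (the upper bound in B(1)).** Let $e=\lceil N^{1/3}\rceil\ge2$, and call the first $e$ coordinates $u_1,\dots,u_e$. Arrange the remaining coordinates $z_{ab}$ in $q=\lceil N/e\rceil-1$ rows, indexed by $a$, each of length at most $e$. Let $V'$ be spanned by the quadrics

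$$u_bu_c\quad(b<c),\qquad u_b^2-u_1^2\quad(b\ge2),\qquad P_a=\sum_bz_{ab}u_b\quad(1\le a\le q).$$

Then

$$\dim V'=\binom{e+1}2-1+q=\tfrac32N^{2/3}+O(N^{1/3}).$$

The form $g=u_1^2$ is not in $V'$, since $\sum\partial_{u_b}^2$ kills $V'$ but not $g$. On the other hand $Eg\subset EV'$. Indeed, modulo $EV'$ and for any $c\ne b$,

$$u_bg\equiv u_bu_c^2=u_c(u_bu_c)\equiv0,\qquad z_{ab}\,g\equiv z_{ab}u_b^2\equiv u_bP_a\equiv0 .$$

Let $A_0$ be the sum of the squared moduli of the listed quadrics, and put $A_\varepsilon=A_0-\varepsilon|g|^2$. For $\varepsilon>0$ this is not an SOS, because $g\notin V'$.

In a basis of $EV'$, the matrix of $\|Z\|^2A_0$ is positive definite, and $\|Z\|^2|g|^2$ can be expressed in the same basis. So for all sufficiently small $\varepsilon>0$, the product $\|Z\|^2A_\varepsilon$ is an SOS of rank

$$\dim EV'\le N\dim V'=\tfrac32N^{5/3}+O(N^{4/3}).$$

**Proof of B(2).** By Lemma 2.1 and Corollary 3.5, the ranks obtained from nonzero sums of squares $A$ form exactly the set $\mathcal R_N$. Let $N\ge198>(1+\sqrt2)^6$. If $A$ is not an SOS, the rank is at least

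$$N^{5/3}-N^{4/3}=N^{3/2}\big(N^{1/6}-N^{-1/6}\big)\ge2N^{3/2}.$$

It therefore lies in $\mathcal R_N$, by Lemma 3.4. ∎

## 7. Proof of Theorem C

Normalize as in (6), and let $K$ be the field of meromorphic germs generated over $\mathbb C$ by the components of $z$, $f$ and $h$. The ring $D=K\otimes\bar K$ is a domain. It is a localization of a finitely generated $\mathbb C$-algebra, so it is Noetherian. Although $Q$ is invertible as an analytic germ, it is not invertible in $D$. This lets us treat maps that are not rational.

**Lemma 7.1.** *If (1) holds, then $\mu k=1+\lambda l$ has a solution in integers $k\ge1$, $l\ge0$. If $k_0$ is the least such $k$, then $Q^{k_0}$ divides $H$ in $D$.*

*Proof.* The ring $D_0=K_0\otimes\bar K_0$ is the localization of $\mathbb C[z,\bar z]$ at the nonzero products $a(z)b(\bar z)$. The irreducible polynomial $Q$ divides none of these, so $D_0/(Q)$ is a domain. In characteristic zero, extension of the ground field preserves reducedness. Hence

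$$D/(Q)=K\otimes_{K_0}\big(D_0/(Q)\big)\otimes_{\bar K_0}\bar K$$

is nonzero and reduced. Thus $(Q)$ is the intersection of the primes $\mathfrak p$ minimal over it. For each such $\mathfrak p$, the ring $D_{\mathfrak p}$ is a discrete valuation ring with uniformizer $Q$.

Apply $\partial=\sum z_i\,\partial/\partial z_i$ to (6) and clear denominators:

$$(Q-1)FH+\lambda\,QH\,\partial F=\mu\,QF\,\partial H. \tag{13}$$

Choose a $K$-linear projection from the field of all meromorphic germs onto $K$. Its composite with $\partial$ is a derivation $\partial'$ of $K$ with $\partial'z_i=z_i$. Let $\partial'$ act on the first factor of $D$, and extend it to $D_{\mathfrak p}$. Applying the projection to the first tensor factor in (13) shows that (13) also holds with $\partial'$ in place of $\partial$.

Write $H=Q^ku$ and $F=Q^lu'$, with $k,l\ge0$ and units $u,u'\in D_{\mathfrak p}$. Since $\partial'Q=Q-1$, dividing (13) by $QFH$ gives

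$$(\mu k-\lambda l-1)\,\frac{Q-1}Q=\lambda\frac{\partial'u'}{u'}-\mu\frac{\partial'u}u\in D_{\mathfrak p}.$$

Hence $\mu k=1+\lambda l$, and in particular $k\ge1$.

So $H$ has valuation at least $k_0$ at every $\mathfrak p$. Since $(Q)=\bigcap\mathfrak p$, we can divide $H$ by $Q$ in $D$ a total of $k_0$ times. ∎

**Proof of C(1) and C(2).** By Lemma 7.1, $H=QA$ for a Hermitian $A\in D$. By Lemma 2.1, there is a Hermitian polynomial $\tilde A$ with the signature of $A$ such that $\|Z\|^2\tilde A$ is an SOS of rank $m+1$. Theorem B(2) now gives C(2).

If $m+1<\theta_N$, then $A=\sum_{i=0}^e|g_i|^2$ with linearly independent $g_i\in K$. The polarization of $A=H/Q$ is holomorphic near the origin. The $g_i$ are linear combinations of its slices $A(\cdot,w)$ for small general $w$, so they are holomorphic. Since $A(0)=1$, they define a holomorphic germ $g=[g_0:\dots:g_e]$. The identity $H=QA$ gives $h^*\omega_m=\omega_n+g^*\omega_e$.

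For sharpness, take $A_\varepsilon$ from Example 6.2 with $\varepsilon$ small. Both $H=\|Z\|^2A_\varepsilon$ and

$$F=\|Z\|^2A_\varepsilon^2=A_0\cdot\|Z\|^2A_{2\varepsilon}+\varepsilon^2\|Z\|^2|u_1|^8$$

are sums of squares, and $\|Z\|^2F=H^2$. Near a general point they define full maps with

$$\omega_n+f^*\omega_d=2h^*\omega_m,\qquad m\le\tfrac32n^{5/3}+O(n^{4/3}).$$

If $h^*\omega_m=\omega_n+g^*\omega_e$, then locally $A_\varepsilon=|\exp\varphi|^2\sum|g_i|^2$ for some holomorphic $\varphi$. This is impossible, because the signature of $A_\varepsilon$ contains a minus sign.

**Proof of C(3).** Necessity of the arithmetic condition is part of Lemma 7.1. By Lemmas 7.1 and 2.1, $m+1$ is the rank of a nonzero polynomial multiple of $\|Z\|^{2k_0}$ on $\mathbb C^N$. D'Angelo and Lebl [DL, Theorem 2.1] proved that every such multiple has rank at least $\binom{N+k_0-1}{k_0}=\binom{n+k_0}n$.

Conversely, suppose $\mu k_0=1+\lambda l$. The Veronese maps defined by $H=\|Z\|^{2k_0}$ and $F=\|Z\|^{2l}$ solve (1) and attain this bound. ∎

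## References

[A] M. D. Atkinson, *Primitive spaces of matrices of bounded rank II*, J. Austral. Math. Soc. Ser. A 34 (1983).

[DL] J. P. D'Angelo and J. Lebl, *Pfister's theorem fails in the Hermitian case*, Proc. Amer. Math. Soc. 140 (2012); arXiv:1010.3215.

[dSP] C. de Seguins Pazzis, *Local linear dependence seen through duality II*, Linear Algebra Appl. 462 (2014).

[E1] P. Ebenfelt, *Local holomorphic isometries of a modified projective space into a standard projective space; rational conformal factors*, arXiv:1407.7476.

[E2] P. Ebenfelt, *On the HJY Gap Conjecture in CR geometry vs. the SOS Conjecture for polynomials*, arXiv:1508.04205.

[F] G. Fløystad, *A property deducible from the generic initial ideal*, J. Pure Appl. Algebra 136 (1999), 127–140.

[FS] G. Fløystad and M. Stillman, *Geometric properties derived from generic initial spaces*, Proc. Amer. Math. Soc. 137 (2009), 3619–3625.

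[GH] D. Grundmeier and J. Halfpap Kacmarcik, *An application of Macaulay's estimate to sums of squares problems in several complex variables*, Proc. Amer. Math. Soc. 143 (2015).

[GN] Y. Gao and S.-C. Ng, *On the rank of Hermitian polynomials and the SOS Conjecture*, arXiv:2112.11655.

[Hu] X. Huang, *On a linearity problem for proper holomorphic maps between balls in complex spaces of different dimensions*, J. Differential Geom. 51 (1999).

[HY] X. Huang and Y. Yuan, *Holomorphic isometry from a Kähler manifold into a product of complex projective manifolds*, arXiv:1305.3344.

[WYZ] Z. Wang, C. Yue and X. Zhou, *A proof of Ebenfelt's weak SOS conjecture*, arXiv:2609.27665.
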